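\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmFS}{Finiteness principle}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{\bf No infinite spin for total collisions with arbitrary couplings and any exponent $\alpha\ne2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $n$--body problem in $\R^d$ with potential $\sum c_{ij}r_{ij}^{-\alpha}$, where $\alpha>0$ and the couplings $c_{ij}$ have arbitrary signs. For $\alpha\neq2$ we prove that the normalized configuration of every total collision has finite length, and hence converges. This covers point charges and strong forces. The same holds for a partial collision at time $T$, unless the cluster has size $O((T-t)^2)$, which cannot happen for attractive couplings. Examples show that neither exception can be removed. The main tools are a \L ojasiewicz inequality and a virial inequality that remain valid up to the poles of the potential.
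\end{abstract}

\section{Introduction}

Let $n\ge2$ masses $m_i>0$ move in $\R^d$ according to
\begin{equation}\label{newton}
m_i\ddot q_i=\nabla_{q_i}\sum_{j<l}\frac{c_{jl}}{r_{jl}^{\alpha}},\qquad r_{jl}=|q_j-q_l|>0,
\end{equation}
with $\alpha>0$ and $c_{jl}\in\R$. Gravitation is the case $\alpha=1$, $c_{ij}=m_im_j$. Point charges $e_i$ correspond to $\alpha=1$, $c_{ij}=-e_ie_j$. A set $K$ of at least two bodies \emph{collides} at a finite time $T$ if, as $t\to T^-$, its mutual distances tend to zero and its distances from the other bodies stay bounded below. The collision is \emph{total} if $K$ contains all the bodies, and \emph{partial} otherwise. Let $x(t)$ be the configuration of $K$ relative to its center of mass, and let $\widehat x=x/|x|$ be its normalization in the mass norm.

In the gravitational case $\widehat x$ approaches the set of central configurations \cite{Ch,Wi}. The \emph{infinite spin problem} asks whether $\widehat x$ has a limit. Moeckel and Montgomery \cite{MM} proved that it does for planar total collisions with an isolated limiting shape. Under the same isolation hypothesis, planar partial collisions were treated in \cite{GSZ,WY1}, non--collinear spatial total collisions by Pinzari and Zgliczy\'nski \cite{PZ}, and total collisions in $\R^d$ with a limiting shape of dimension at least $d-1$ in \cite{YZ}. Wang and Yu \cite{WY2} then removed the isolation hypothesis. They proved finite length and convergence for all gravitational collision and parabolic solutions, in every dimension. For $0<\alpha<2$ and couplings of arbitrary sign, Duignan and Quaschner \cite{DQ} estimated the energy and the size of a colliding cluster. They list infinite spin for non--attractive potentials as an open problem.

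We solve this problem for total collisions, over the whole range of exponents. An \emph{equilibrium} of a set of at least two bodies is a collision--free configuration in which their mutual forces balance. We call a collision \emph{grazing} if $|x(t)|=O((T-t)^2)$. Theorem~\ref{main} below gives a more precise form of parts (a) and (b) of the following statement.

\begin{thmA}
Let $\alpha\ne2$. The dimension, the masses and the couplings are arbitrary.
\begin{itemize}
\item[\rm(a)] At every total collision, $\widehat x$ has finite length and converges.
\item[\rm(b)] The same holds at every partial collision that is not grazing. If no subset of $K$ has an equilibrium, the collision is not grazing and the limit is a central configuration. This is so for positive couplings, and for almost all couplings.
\item[\rm(c)] Infinite spin does occur in total collisions for $\alpha=2$, and in a grazing partial collision for $\alpha=4$.
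\end{itemize}
\end{thmA}

Theorem A contains the main theorem of \cite{PZ} and the collision theorem of \cite{WY2}. We also extend the parabolic theorem of \cite{WY2} to clusters containing binaries or other small subsystems (Corollary~\ref{parabolic}). We do not determine for which exponents a grazing partial collision can spin. In particular this remains open for $\alpha=1$ with couplings of both signs.

\medskip
Let us recall the earlier strategy, in order to explain what is new. After blowing up the collision, one obtains a second order gradient system with friction. Sundman's estimates confine the orbit to a compact set on which the potential is analytic, and there the \L ojasiewicz inequality gives finite length. In \cite{MM,PZ} it is applied on a center manifold, and in \cite{WY2} directly, in the manner of \cite{Si,HJ}. For couplings of both signs two things go wrong.

First, the shape may approach a secondary collision, where the Hessian of the potential is unbounded. We therefore test the equation against a Lipschitz vector field instead of the gradient. On finitely many points such a field is provided by curve selection. The finiteness principle of Fefferman and Shvartsman \cite{FS} then yields a global one.

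Second, the blown--up configuration may tend to zero. For instance, charges $4,-1,4$ placed at $-e,0,e$ are in equilibrium, and can collapse at constant speed. Here we construct an almost monotone virial field near an arbitrary singular zero of the potential. The idea of using such fields comes from Palamodov's work on the converse of the Lagrange--Dirichlet theorem \cite{Pal} (see \cite{BP} for the status of that problem). We use none of its results. Our construction draws on Lipschitz stratifications \cite{Par,NV} and on Graf's cluster function \cite{Gr}.

\section{Reduction of translations}

Let $E=\{(x_i)_{i\in K}:\sum m_ix_i=0\}$, with the inner product $x\cdot y=\sum m_i\langle x_i,y_i\rangle$. Gradients refer to this product. Put $N=\dim E$, let $\Omega\subset E$ be the set of collision--free configurations, and let
$$U(x)=\sum_{i<j\in K}c_{ij}|x_i-x_j|^{-\alpha}.$$
We replace $t$ by $T-t$, so that the collision takes place as $t\to0^+$. For some $t_0<1$,
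\begin{equation}\label{cluster}
\ddot x=\nabla U(x)+f(t),\qquad 0<t\le t_0,\qquad \lim_{t\to0}x(t)=0 .
\end{equation}
The term $f$ is due to the other bodies. It is bounded, and it vanishes for a total collision. No reduction of rotations is needed.

The letter $C$ denotes large constants that may change from line to line. The word \emph{definable} is explained in the Appendix. The function $U$ is definable.

\section{Blow--up}

Set
$$\beta=\frac2{2+\alpha},\qquad \omega=1-\beta,\qquad\lambda=2\beta-1,\qquad t=e^{-\tau},\qquad x=t^\beta z .$$
With primes denoting $\tau$--derivatives, \eqref{cluster} becomes
\begin{equation}\label{blow}
z''-\lambda z'=\nabla W(z)+p(\tau),\qquad W=U+\tfrac12\beta\omega|z|^2,\qquad \tau\ge\tau_0,
\end{equation}
where $p=t^{1+\omega}f=O(e^{-(1+\omega)\tau})$. Note that $\lambda\ne0$ exactly when $\alpha\neq2$. The function $\cE=W(z)-\frac12|z'|^2$ satisfies
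\begin{equation}\label{energy}
\cE'=-\lambda|z'|^2-p\cdot z' .
\end{equation}

\begin{lemma}\label{apriori}
If $\alpha\ne2$, then $z$ is bounded and $\int^\infty|z'|^2<\infty$.
\end{lemma}

\begin{proof}
For a partition $P$ of $K$ into $|P|$ blocks, let $\Pi_P$ be the orthogonal projection that moves each body to the center of mass of its block. For $0<\delta\le1$ and a large constant $\Lambda$ put, following \cite{Gr},
$$\psi_P(x)=\big(|\Pi_Px|^2+\Lambda^{-|P|}\delta^2\big)^{1/2},\qquad\psi=\max_P\psi_P .$$
Then $|x|\le\psi(x)\le|x|+\delta$. Suppose $P$ attains the maximum at $x$. Comparison with the finest partition gives $|x-\Pi_Px|^2\le\Lambda^{-|P|}\delta^2$. Comparison with the partitions obtained by merging two blocks shows that the squared distance between any two block centers is at least $(\Lambda-1)\Lambda^{-|P|}\delta^2/C$, with $C$ depending only on the masses. For $\Lambda$ large, bodies in different blocks are therefore at least $\delta/C$ apart. Forces within a block cancel under $\Pi_P$, so at such a time
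$$\frac{d^2}{dt^2}\psi_P(x)\ge-|\Pi_P\ddot x|\ge-C\delta^{-\alpha-1}.$$
Thus $\psi(x(t))+C\delta^{-\alpha-1}t^2$ is touched from below at each time by a function with nonnegative second derivative there. Hence it is convex. Evaluating it at $0,t,2t$ with $\delta=t^\beta$ gives $|x(t)|\le\frac12|x(2t)|+Ct^\beta$. Since $\beta<1$, iteration yields $|x(t)|\le Ct^\beta$.

Now let $h=\frac12|\dot x|^2-U(x)$ and $Q(\tau)=\int_{\tau_0}^\tau|z'|^2$. A substitution gives
$$\cE=\tfrac\beta2\big(|z|^2-(|z|^2)'\big)-t^{2\omega}h .$$
From $\dot h=f\cdot\dot x$ and $|\dot x|\,|dt|=e^{-\beta\tau}|\beta z-z'|\,d\tau$ we get $|h|\le C(1+Q^{1/2})$. With \eqref{energy} it follows that $\frac\beta2(|z|^2)'=\lambda Q+O(1+Q^{1/2})$. If $Q\to\infty$, then $(|z|^2)'\to\pm\infty$, which is impossible because $z$ is bounded.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $\alpha\ne2$ and let $x$ solve \eqref{cluster}. Exactly one of the following holds, for some $\kappa>0$.
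\begin{itemize}
\item[\rm(i)] $x/t^\beta$ tends to a limit $z_\star\ne0$, and its length over $(0,t]$ is $O(|\log t|^{-\kappa})$.
\item[\rm(ii)] $x/t$ tends to a limit $w_\star\ne0$, and its length over $(0,t]$ is $O(t^\kappa)$.
\item[\rm(iii)] $x=O(t^2)$.
\end{itemize}
If $f=0$, then {\rm(iii)} does not occur. If no subset of $K$ has an equilibrium, then {\rm(i)} holds, $z_\star\in\Omega$, and $\nabla U(z_\star)=-\beta\omega z_\star$.
\end{theorem}

The logarithm in (i) cannot be replaced by a power of $t$, even for gravitation \cite{Mo}.

Parts (a) and (b) of Theorem A follow. Indeed, by Euler's identity the potential of a subset vanishes at its equilibria, so there are none for positive couplings. Moreover, if that potential is written as $r_{ij}^{-\alpha}(c_{ij}-G)$ for one of its pairs, an equilibrium makes $c_{ij}$ a critical value of $G$. By Sard's theorem this happens only for a null set of couplings. Part (c) is proved in Section~\ref{examples}.

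Theorem~\ref{main} rests on two lemmas, which we prove afterwards. Neither requires the orbit to stay away from the singular set.

\begin{lemma}\label{loj}
Let $W$ be a definable $C^1$ function on a bounded open set $\Omega_1\subset E$, and let $\lambda\ne0$. Suppose that $z(\tau)\in\Omega_1$ solves $z''-\lambda z'=\nabla W(z)+p$, with $p=O(\tau^{-1-\gamma})$ for some $\gamma>0$, and that $\int^\infty|z'|^2<\infty$. Then $\int_\tau^\infty|z'|=O(\tau^{-\kappa})$ for some $\kappa>0$.
\end{lemma}

\begin{lemma}\label{virial}
Fix $B\ge1$ and a function $\chi\ge0$ of class $C^1$ on $[0,1]$ that vanishes at the endpoints. There is $C$ with the following property. Let $0<\delta\le\frac12$ and $\mu_0>0$, and let $v:[0,1]\to\Omega$ be a $C^2$ curve with $|v|\le2$ such that
$$v''=\mu\nabla U(v)+g,\qquad\mu_0\le\mu(s)\le B\mu_0,\qquad\int_0^1(|v'|^2+|g|^2)\le\delta^2,\qquad\big|\mu U(v)-\tfrac12|v'|^2\big|\le\delta^2 .$$
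Then
$$\log\mu_0\int_0^1\chi\,\mu\,U(v)\,ds\le C\delta^2\log(1/\delta).$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{apriori} and~\ref{loj}, $z$ converges to some $z_\star$. If $z_\star\ne0$, we have (i).

\medskip\noindent{\it Step 1: clusters without equilibria.}
Suppose that no subset of $K$ has an equilibrium, and let $\varrho=(\sum r_{ij}^{-2})^{-1/2}$. Then $|\nabla U|\ge\varrho^{-\alpha-1}/C$. Otherwise there would be configurations with $\varrho=1$ and $\nabla U\to0$. Along a subsequence, the bodies at bounded distance from a closest pair would converge, up to translation, to an equilibrium.

The field $X=\varrho^{\alpha+2}\nabla U$ has bounded derivative, is bounded on bounded sets, and satisfies $X\cdot\nabla U\ge\varrho^{-\alpha}/C$. Multiply \eqref{blow} by $\chi X(z)$, where $\chi$ is a fixed bump function translated to $[\tau,\tau+1]$, and integrate by parts. By Lemma~\ref{apriori}, $\int\chi\varrho(z)^{-\alpha}$ stays bounded as $\tau\to\infty$. Hence $z_\star\in\Omega$, and in particular $z_\star\ne0$. Integrating \eqref{blow} against $\chi$ now gives $\nabla W(z_\star)=0$.

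\medskip\noindent{\it Step 2: identities for $z_\star=0$.}
From now on $z_\star=0$. Put $u=z'+\omega z$ and $w=x/t=e^{\omega\tau}z$, so that
$$w'=e^{\omega\tau}u,\qquad u'=\beta u+\nabla U(z)+p .$$
Define
$$A(\tau)^2=\int_\tau^\infty e^{-\alpha\omega(\sigma-\tau)}|u(\sigma)|^2d\sigma,\qquad H=U(z)-\tfrac12|u|^2 .$$
Then $A\to0$ and $\int_\tau^{\tau+1}|u|\le CA(\tau)$. Euler's identity gives $H'=\alpha\omega H+\frac{\alpha-2}2|u|^2-u\cdot p$. Since $\cE$ and $z$ are bounded and $z'\in L^2$, the function $H$ is bounded along a sequence tending to infinity. Integrating from infinity, and then using $|u|^2=\alpha\omega A^2-(A^2)'$, we find
\begin{equation}\label{HU}
H=\tfrac{2-\alpha}2A^2+O(e^{-(1+\omega)\tau}A),\qquad
U(z)=\beta A^2-\tfrac12(A^2)'+O(e^{-(1+\omega)\tau}A).
\end{equation}

\begin{claim}\label{record}
There is $\kappa>0$ with the following property. If $0<b\le1+\omega$ and $e^{b\tau}A(\tau)$ is unbounded, then along some sequence $\sigma\to\infty$,
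\begin{gather}
e^{b\sigma}A(\sigma)\to\infty,\qquad A(\tau)\le A(\sigma)e^{b\max(\sigma-\tau,0)}\quad\text{for all }\tau\ge\tau_0,\label{rec1}\\
A(\sigma)\le C\big(|z(\sigma)|+A(\sigma)\big)^{1+\kappa}.\label{rec2}
\end{gather}
\end{claim}

To prove the claim, take $\tau_m$ with $e^{b\tau_m}A(\tau_m)\to\infty$, and let $\sigma$ maximize $A(\tau)e^{b\min(\tau,\tau_m)}$. This gives \eqref{rec1}. Write $a=A(\sigma)$, fix $S>0$ with $e^{-2\beta S}\le\frac12e^{-\alpha\omega}$, and let $J=[-1,S+1]$. On $\sigma+J$, \eqref{HU} and \eqref{rec1} give
$$\int|u|^2\le Ca^2,\qquad|H|\le Ca^2,\qquad p=o(a).$$
Set $R=|z(\sigma)|+2C_1a$ and $v(s)=e^{\omega s}z(\sigma+s)/R$. Then $v''=\mu\nabla U(v)+g$, with
$$\mu=(e^{\omega s}/R)^{2+\alpha},\qquad g=v'+e^{\omega s}p/R,\qquad\mu U(v)-\tfrac12|v'|^2=e^{2\omega s}H/R^2 .$$
Take the constant $C_1$ large, and map $J$ affinely to $[0,1]$. The hypotheses of Lemma~\ref{virial} then hold with $\delta=C_1a/R$ and $\mu_0$ a constant multiple of $R^{-2-\alpha}$.

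Let $\zeta$ be a $C^1$ function that increases from $0$ to $1$ on $[-1,0]$, equals $1$ on $[0,S]$, and decreases to $0$ on $[S,S+1]$. We have $A(\sigma+s)^2\ge e^{-\alpha\omega}a^2$ on $[-1,0]$ by the definition of $A$, and $A(\sigma+s)\le a$ for $s\ge0$ by \eqref{rec1}. With $\chi=e^{-2s}\zeta$, integration by parts in \eqref{HU} gives
$$R^2\int_J\chi\mu U(v)=\int_Je^{-2\beta s}\zeta\,U(z)=\frac12\int_Je^{-2\beta s}\zeta'A^2+o(a^2)\ge\frac14e^{-\alpha\omega}a^2+o(a^2).$$
So the integral in Lemma~\ref{virial} is at least $\delta^2/C$, and $\log\mu_0\le C\log(1/\delta)$. This says $\delta\le CR^\kappa$, which is \eqref{rec2}. The constants can be taken independent of $b$, and the claim follows.

\medskip\noindent{\it Step 3: decay of $A$.}
Solving $z'+\omega z=u$ gives
\begin{equation}\label{duh}
|z(\sigma)|\le Ce^{-\omega\sigma}+C\sum_{0\le m\le\sigma-\tau_0}e^{-\omega(\sigma-\tau_0-m)}A(\tau_0+m).
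\end{equation}
Let $0<b<\omega$, and suppose that $e^{b\tau}A$ is unbounded. By \eqref{rec1} and \eqref{duh}, $|z(\sigma)|\le CA(\sigma)$ along the sequence of the claim. Then \eqref{rec2} contradicts $A\to0$. Hence $A$, and by \eqref{duh} also $z$, are $O(e^{-b\tau})$ for every $b<\omega$.

The claim also shows that
\begin{equation}\label{boot}
A,\,z=O(e^{-b\tau})\quad\Longrightarrow\quad A=O(e^{-b'\tau}),\qquad b'=\min\{(1+\kappa)b,\,1+\omega\}.
\end{equation}
Thus $A=O(e^{-b\tau})$ for some $b>\omega$, and $\int_\tau^\infty|w'|=O(e^{-(b-\omega)\tau})$. If the limit $w_\star$ of $w$ is nonzero, we have (ii). If $w_\star=0$, then any bound $A=O(e^{-b\tau})$ with $b>\omega$ implies $z=O(e^{-b\tau})$. Finitely many applications of \eqref{boot} give $A,z=O(e^{-(1+\omega)\tau})$, which yields (iii).

\medskip\noindent{\it Step 4: exclusion of {\rm(iii)} when $f=0$.}
The energy $h$ is now constant, and $t^{2\omega}h=\frac12|z|^2-z\cdot u-H$. By Step 3 and \eqref{HU}, the average of the right side over $[\tau,\tau+1]$ is $O(t^{2+2\omega})$. So $h=0$, and $I=|x|^2$ satisfies
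$$\ddot I=(2-\alpha)|\dot x|^2,\qquad 0<I=O(t^4).$$
Such a function cannot be concave, so $\alpha<2$. Then $I$ is convex, $\dot I>0$, and $\ell=I/\dot I$ satisfies $0<\ell\le t$. Since $|\dot x|^2\ge\dot I^2/4I$, the function $I^{(2+\alpha)/4}$ is convex as well. It is $o(t)$, so its derivative tends to zero. That is,
\begin{equation}\label{slow}
\ell^2/I^{(2+\alpha)/2}\to\infty\qquad(t\to0).
\end{equation}

There are times $t_m\to0$ such that, with $\ell_m=\ell(t_m)$, we have $\ell\ge\ell_m/2$ on $J_m=\{|t-t_m|\le\ell_m/4\}$. To find one, start from any small $t'$ and, as long as the property fails, move to a point where the inequality fails. Each move at least halves $\ell$, so all these points lie in $[t'/2,3t'/2]$. There $\ell$ has a positive minimum, and the process stops.

On $J_m$ the function $I$ is comparable to $I_m=I(t_m)$, and $\dot I\le CI_m/\ell_m$. Hence $\int_{J_m}|\dot x|^2\le CI_m/\ell_m$. On the right half of $J_m$ we have $|\dot x|^2\ge I_m/(C\ell_m^2)$, because $\dot I$ increases. Map $J_m$ affinely to $[0,1]$ and put $v=x/(C_2I_m^{1/2})$, with $C_2$ a large constant. Then $v''=\mu\nabla U(v)$ and $\mu U(v)=\frac12|v'|^2$, where $\mu$ is a constant that tends to infinity with $m$ by \eqref{slow}. Lemma~\ref{virial} applies with $\delta=\frac12$ and $\chi=s(1-s)$. Since $\int\chi\mu U(v)\ge1/C$, this is a contradiction.
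\end{proof}

\section{Proof of Lemma~\ref{loj}}

The following substitute for the gradient inequality refines the curve selection argument for definable functions (compare \cite{Ku}).

\begin{proposition}\label{field}
For each $W_\star\in\R$ there is $\kappa_0>0$ such that, for all small $e\ne0$, some vector field $X$ on $\Omega_1$ satisfies
$$|X|\le|e|^{\kappa_0},\qquad\Lip X\le C|e|^{-1/3},\qquad|X\cdot\nabla W-e|\le|e|^{-1/3}|W-W_\star-e| .$$
\end{proposition}

\begin{proof}
Let $k=2^N$. For $y\in\Omega_1^k$, consider the numbers $a>0$ for which there are $\xi_1,\dots,\xi_k\in E$ with
$$|\xi_i|\le a,\qquad|\xi_i-\xi_l|\le a|e|^{-1/3}|y_i-y_l|,\qquad|\xi_i\cdot\nabla W(y_i)-e|\le a|e|^{-1/3}|W(y_i)-W_\star-e| .$$
Let $a(e,y)$ be the infimum of these numbers and of $1$. This function is definable.

We claim that $\sup_ya(e,y)\to0$ as $e\to0$. If not, there is a definable curve $y(e)$, defined on one side of $0$, along which $a$ is bounded below. Take $\xi_i=e\,dy_i/de$. Apply \eqref{hardy} to the coordinates of $y_i$ and of $y_i-y_l$, and to $W(y_i)-W_\star-e$. It gives
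$$\xi_i\to0,\qquad\xi_i-\xi_l=O(|y_i-y_l|),\qquad\xi_i\cdot\nabla W(y_i)-e=O(|W(y_i)-W_\star-e|).$$
So $a(e,y(e))\to0$, a contradiction.

By \eqref{hardy} again, $\sup_ya(e,y)<|e|^{\kappa_0}$ for some $\kappa_0>0$ and all small $e$. The first and third conditions on $X$ define a compact convex subset of $E$ at each point. The finiteness principle of the Appendix concludes the proof.
\end{proof}

By \eqref{energy}, $\cE$ has a limit $W_\star$. Put $e(\tau)=\cE(\tau)-W_\star$ and $Q(\tau)=\int_\tau^\infty|z'|^2$. Then $e=\lambda Q+\int_\tau^\infty p\cdot z'$, whence
\begin{equation}\label{Qe}
Q(\tau)\le C\big(|e(\tau)|+\tau^{-1-2\gamma}\big).
\end{equation}
Fix a large $\tau$ with $e=e(\tau)\ne0$, and let $\delta^2=\int_\tau^{\tau+1}(|z'|^2+|p|^2)$. On $[\tau,\tau+1]$ we have $W(z)-W_\star-e=\frac12|z'|^2+O(\delta^2)$. Multiply the equation by $\chi X(z)$, where $X$ is given by Proposition~\ref{field} and $\chi$ is a bump function of integral one. Integration by parts gives
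$$|e|\le C\big(|e|^{\kappa_0}\delta+|e|^{-1/3}\delta^2\big).$$
Hence $|e|^\theta\le C\delta$ for every $\theta<1$ close enough to $1$. This is trivially true also when $e=0$.

Choose $\theta$ so that $\nu=1/(2\theta-1)$ lies in $(1,1+2\gamma]$. Since $2\theta\nu=\nu+1$, \eqref{Qe} gives, for large integers $m$,
\begin{equation}\label{diff}
Q(m)^{2\theta}\le C\big(Q(m)-Q(m+1)+m^{-\nu-1}\big).
\end{equation}
If $Q(m)\le Mm^{-\nu}$ and $Q(m+1)>M(m+1)^{-\nu}$, then \eqref{diff} implies $M^{2\theta}2^{-\nu-1}\le C(M\nu+1)$. This is false for large $M$. By induction, $Q(\tau)=O(\tau^{-\nu})$. Therefore $\int_\tau^{2\tau}|z'|\le(\tau Q(\tau))^{1/2}=O(\tau^{(1-\nu)/2})$. Summing over dyadic intervals, as in \cite{MM}, proves the lemma.\qed

\section{Proof of Lemma~\ref{virial}}

In this section the constants depend only on $U$, $\chi$ and $B$. Put $L=\log(1/\delta)$ and $\eta=\delta^2/\mu_0$. The image $\Gamma$ of $v$ is a compact subset of $\Omega$ of diameter at most $\delta$. Choose $\rho_0\in(0,\delta)$ so small that
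$$\rho_0|\nabla U|\le\eta\ \text{ on }\Gamma,\qquad\rho_0|v'|\le\delta^2\ \text{ on }[0,1].$$
We construct a field $X$ with $X\cdot\nabla U\approx-U\log|U|$ whose derivative is almost nonnegative. It is obtained by adding up, over all scales, the dilations normal to the strata of a filtration, and then making a Lipschitz correction.

\subsection{A filtration}

Let $Z_N$ be the closed ball of radius $3$ in $E$, and let $Z_{-1}=\emptyset$. There are compact definable sets $Z_N\supset\dots\supset Z_0\ni0$, with $\dim Z_j\le j$, such that $Z_j\setminus Z_{j-1}$ is empty or a $C^1$ manifold of dimension $j$, and such that the following holds. If $j\ge1$, $p\in Z_j\setminus Z_{j-1}$, $D=\dist(p,Z_{j-1})$ and $e\in T_pZ_j$ is a unit vector, then:
\begin{itemize}
\item[(a)] $\dist(e,T_{p'}Z_j)\le C|p-p'|/D$ for all $p'\in Z_j\setminus Z_{j-1}$;
\item[(b)] some field $V$ on $\Omega$ satisfies $|V(y)-e|\le C|y-p|/D$, $\Lip V\le C/D$ and $|V\cdot\nabla U|\le C|U|/D$.
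\end{itemize}
Indeed, suppose $Z_j$ is given. Let $Z_j^\circ$ be the set of points near which it is a $j$--dimensional $C^1$ manifold, and let $k=2^N$. Apply Lemma~\ref{lift} to the projection on the first factor of two sets:
\begin{itemize}
\item $Z_j^\circ\times Z_j^\circ\ni(p,p')$, with the coordinates of $p-p'$ as functions;
\item $Z_j^\circ\times\Omega^k\ni(p,y_1,\dots,y_k)$, with the functions $U(y_i)$ and the coordinates of $y_i-p$ and $y_i-y_l$.
\end{itemize}
Let $Z_{j-1}$ be the union of $\{0\}$, $Z_j\setminus Z_j^\circ$ and the exceptional sets so obtained. The first application gives (a). The second gives (b) on any $k$ points, and the finiteness principle gives it on $\Omega$.

Next we show that $Z_j$ is nearly flat at most scales. Write $T=T_pZ_j$. By (a), in a ball $B(p,D/C_1)$ the tangent planes of $Z_j$ make an angle less than $\pi/4$ with $T$. So the definable set
$$\cN(p)=Z_j\cap(p+T^\perp)\cap B(p,D/C_1)$$
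is discrete, and its cardinality is bounded independently of $p$. Let $R\le D/C_2$, with $C_2$ large. A segment in $(p+T)\cap B(p,R)$ with an endpoint at $p$ lifts to $Z_j$ under the orthogonal projection, from any point of $Z_j\cap B(p,R)$ above one of its endpoints. By (a), the lift has slope at most $CR/D$. Lifting from $p$ shows that each point of $(p+T)\cap B(p,R)$ is within $CR^2/D$ of $Z_j$. Lifting from $p'\in Z_j\cap B(p,R)$ leads to a point of $\cN(p)$, and shows that
\begin{equation}\label{flat}
\dist(p',p+T)\le CR^2/D+\sum_{y\in\cN(p),\ |y-p|\le2R}|y-p| .
\end{equation}
For $j=0$ these statements hold with $T=0$, $D=\infty$ and $\cN(p)=Z_0$.

\subsection{The dilation field}

For $z\in\Gamma$ let $d_j=\dist(z,Z_j)$, with $d_{-1}=\infty$, and fix nearest points $p_j\in Z_j$. Given $\rho\in[\rho_0,\delta]$, let $j$ be the index with $d_j\le\rho<d_{j-1}$. Call $\rho$ \emph{good} for $z$ if $C_3\rho\le d_{j-1}$, where $C_3$ is a large constant. In that case $p_j\notin Z_{j-1}$ and $\dist(p_j,Z_{j-1})\ge d_{j-1}/2$. We then let $\Pi_{z,\rho}$ be the orthogonal projection on $T_{p_j}Z_j$, and set
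$$\varepsilon(z,\rho)=\frac\rho{d_{j-1}}+\sum_{y\in\cN(p_j),\ |y-p_j|\le10\rho}\frac{|y-p_j|}\rho .$$
If $\rho$ is not good, set $\Pi_{z,\rho}=0$ and $\varepsilon=1$. For $\rho<\rho_0$, set $\Pi_{z,\rho}=\mathrm{Id}$ and $\varepsilon=0$. Then
\begin{equation}\label{eps}
\varepsilon\le C,\qquad\int_0^\delta\varepsilon(z,\rho)\,\frac{d\rho}\rho\le C .
\end{equation}
For every $\rho\le\delta$ and every $e$ in the range of $\Pi_{z,\rho}$, there is a field $V$ on $\Gamma$ with
\begin{equation}\label{free}
|V(z)-e|\le C\varepsilon|e|,\qquad\Lip V\le C|e|/\rho,\qquad|V\cdot\nabla U|\le C(|U|+\eta)|e|/\rho .
\end{equation}
This is (b) when $\rho\ge\rho_0$. When $\rho<\rho_0$ take $V\equiv e$. For fixed $z$ and $e$ we may choose $V$ piecewise constant in $\rho$.

Now define
$$\varphi_\rho(y)=\min_{0\le j\le N}\big(\dist(y,Z_j)^2+5j\rho^2\big),\qquad Y_\rho=\tfrac12\nabla(\varphi_\rho*\phi_\rho),\qquad X_0=\int_{\rho_0}^\delta Y_\rho\,\frac{d\rho}\rho,$$
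where $\phi_\rho$ is a standard mollifier supported in $B(0,\rho)$. On $Z_N$ we have $0\le\varphi_\rho\le5N\rho^2$. So on the ball of radius $2$,
\begin{equation}\label{Ybounds}
|Y_\rho|\le C\rho,\qquad|DY_\rho|\le C,\qquad|D^2Y_\rho|\le C/\rho,\qquad|X_0|\le C\delta .
\end{equation}
Suppose $\rho$ is good for $z$. On $B(z,\rho)$ the minimum defining $\varphi_\rho$ is attained at the index $j$ above: higher indices lose because $\dist(y,Z_j)\le2\rho$, and lower ones because $C_3$ is large. By the flatness statements with $R=5\rho$, on this ball
$$\varphi_\rho(y)=\dist(y,p_j+T_{p_j}Z_j)^2+5j\rho^2+O(\varepsilon\rho^2).$$
Consequently
\begin{equation}\label{DY}
DY_\rho(z)=\mathrm{Id}-\Pi_{z,\rho}+O(\varepsilon(z,\rho)),\qquad\rho_0\le\rho\le\delta .
\end{equation}
For the scales that are not good, \eqref{DY} follows from \eqref{Ybounds}.

\subsection{The Lipschitz correction}

\begin{proposition}\label{correct}
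There is $X_1:\Gamma\to E$ with $|X_1|\le CL\delta$ and $\Lip X_1\le CL$ such that $X=X_0+X_1$ satisfies, with $0\log0=0$,
$$\big|X\cdot\nabla U+U\log|U|\big|\le CL(|U|+\eta).$$
\end{proposition}

\begin{proof}
By the finiteness principle it suffices to define $X_1$, with uniform constants, at distinct points $z_1,\dots,z_m\in\Gamma$, where $m\le2^N$. Apply Lemma~\ref{logder} to the set of $m$--tuples in $\Omega\cap\{|z|\le2\}$, with the functions $U(z_i)$ and the coordinates of $z_i-z_l$, and with $\zeta=z_1$. We obtain vectors $\xi_i$ such that $|\xi_1|\le CL\delta$ and, writing $r=|z_i-z_l|\le\delta$,
\begin{gather}
\xi_i\cdot\nabla U(z_i)=-U(z_i)\log|U(z_i)|+O(L|U(z_i)|),\label{xiU}\\
\xi_i-\xi_l=(z_i-z_l)\log(\delta/r)+O(Lr).\notag
\end{gather}
For the second formula we used that each coordinate $y$ of $z_i-z_l$ satisfies $|y|\log(r/|y|)\le r$.

To estimate $Y_\rho(z_i)-Y_\rho(z_l)$, use the first bound in \eqref{Ybounds} for $\rho<r$ and Taylor's formula for $\rho>r$. With \eqref{eps} and \eqref{DY} this gives
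$$X_0(z_i)-X_0(z_l)=\int_r^\delta(\mathrm{Id}-\Pi_{z_i,\rho})(z_i-z_l)\,\frac{d\rho}\rho+O(r).$$
So the vectors $\tilde\xi_i=\xi_i-X_0(z_i)$ satisfy
$$\tilde\xi_i-\tilde\xi_l=\int_r^\delta\Pi_{z_i,\rho}(z_i-z_l)\,\frac{d\rho}\rho+O(Lr).$$
Take the fields \eqref{free} for $z=z_i$ and $e=\Pi_{z_i,\rho}(z_i-z_l)$, and integrate them against $d\rho/\rho$ over $[r,\delta]$. Since $\int_r^\delta r\rho^{-2}d\rho\le1$, the resulting field $V^{il}$ satisfies
\begin{equation}\label{Vil}
V^{il}(z_i)=\tilde\xi_i-\tilde\xi_l+O(Lr),\qquad\Lip V^{il}\le C,\qquad|V^{il}\cdot\nabla U|\le C(|U|+\eta).
\end{equation}

Choose a spanning tree of minimal length on the points $z_i$, rooted at $z_1$. Define
$$X_1(z_a)=\tilde\xi_a-\sum V^{il}(z_a),$$
where the sum is over the edges on the path from $z_a$ to the root, and $z_l$ is the parent of $z_i$. By \eqref{Vil}, the increment of $X_1$ along an edge of length $r$ is $O(Lr)$. In a minimal tree, any two points are joined by edges no longer than their distance. Thus $\Lip X_1\le CL$. Since $X_1(z_1)=\tilde\xi_1=O(L\delta)$, also $|X_1|\le CL\delta$. The estimate for $X\cdot\nabla U$ follows from \eqref{xiU} and \eqref{Vil}.
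\end{proof}

\subsection{Conclusion}

We first bound the tangential velocity. Fix $s_1\in[0,1]$, let $z=v(s_1)$, and take $V$ as in \eqref{free} for a unit vector $e$. Then $|V|\le C\delta/\rho$ on $\Gamma$. Since $\mu(|U|+\eta)\le|v'|^2+C\delta^2$, almost everywhere
$$\big|(V(v)\cdot v')'\big|\le\frac C\rho\big(|v'|^2+\delta^2+\delta|g|\big).$$
The integral of the right side is at most $C\delta^2/\rho$, and $|v'|\le\delta$ at some time. Hence $|V(v)\cdot v'|\le C\delta^2/\rho$ at all times. Evaluating at $s_1$, which is arbitrary, we get
$$|\Pi_{v,\rho}v'|\le C\big(\delta^2/\rho+\varepsilon(v,\rho)|v'|\big).$$
When $|v'|>\delta$, use this for $\delta^2/|v'|\le\rho\le\delta$. These scales are at least $\rho_0$. By \eqref{eps} and \eqref{DY}, in all cases
\begin{equation}\label{mono}
v'\cdot DX_0(v)v'\ge\int_{\rho_0}^\delta\big(|v'|^2-|\Pi_{v,\rho}v'|^2\big)\frac{d\rho}\rho-C|v'|^2\ge|v'|^2\log^+\frac{|v'|}\delta-C|v'|^2 .
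\end{equation}

Write $\frac12|v'|^2=\delta^2a$ and $\mu U(v)=\delta^2b$, so that $|a-b|\le1$. Proposition~\ref{correct} gives
$$\mu X\cdot\nabla U=\mu U\log\mu_0-\delta^2b\log|b|+O\big(L\delta^2(1+a)\big).$$
The main term in \eqref{mono} is $\delta^2a\log^+(2a)$, and $a\log^+(2a)-b\log|b|\ge-C(1+a)$. Therefore, almost everywhere,
$$(X(v)\cdot v')'\ge\mu U(v)\log\mu_0-CL\big(|v'|^2+\delta^2+\delta|g|\big).$$
Multiply by $\chi$ and integrate. The left side gives at most $\int|\chi'|\,|X|\,|v'|\le CL\delta^2$, and the lemma follows.\qed

\section{Examples and parabolic motions}\label{examples}

\subsection*{Infinite spin for $\alpha=2$}
This example is classical. Take positive couplings and a central configuration $a$ in a plane, identified with $\mathbb C$. Given $\nu\ne0$, scale $a$ so that $\nabla U(a)=-(\frac14+\nu^2)a$. Then $x(t)=t^{1/2}e^{i\nu\log t}a$ is a total collision with infinite spin.

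\subsection*{A grazing collision with infinite spin}
Take $\alpha=4$ and five unit masses in $\R^3$, with $c_{12}=c_{23}=c_{14}=c_{34}=1$, $c_{24}=-2$, and all other couplings zero. Body $5$ rests at a point $P\ne0$. Blow up the cluster $\{1,2,3\}$ as in \eqref{blow}, where now $\beta=\frac13$ and $\lambda=-\frac13$. Let $b$ be its center of mass. In the time $\tau$, the variables $(z,z',t^{1/3},b,\dot b,q_4,\dot q_4)$ obey an autonomous analytic system near the rest point
$$z=(-e,0,e),\qquad4|e|^{-6}=\tfrac29,\qquad q_4=P,\qquad\text{all other variables zero}.$$
At this point the Hessian of $W$ has the eigenvalues $\frac43,\frac{32}9$ along the axis $e$, and the double eigenvalues $0,-\frac49$ across it. The last one belongs to the bending mode $y=z_1-2z_2+z_3\perp e$. Each eigenvalue $m$ gives two exponents, the roots of $s^2+s/3=m$. The other variables contribute $-\frac13$ and $0$. So the bending mode has exponents $-\frac16\pm i\nu$, with $\nu=\sqrt{15}/6$, and all other stable exponents are at most $-\frac13$.

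Take an orbit on the stable manifold whose bending component and whose component $t^{1/3}>0$ are of small size $\epsilon$. By variation of constants,
$$y=t^{1/6}\big(\operatorname{Re}(a\,e^{i\nu\tau})+o(1)\big),$$
where $a\in\mathbb C^3$ differs by $O(\epsilon^2)$ from its value in the linearized system. We may therefore arrange that $\operatorname{Re}a$ and $\operatorname{Im}a$ are linearly independent. Let $G(q)=|q|^{-4}$. Since $c_{14}+c_{24}+c_{34}=0$,
$$\ddot q_4=-t^{1/3}D^2G(q_4-b)\,y+O(t^{2/3}).$$
The matrix $D^2G(P)$ is invertible, and $q_4\to P$, $\dot q_4\to0$. Two integrations give
$$q_4-q_5=t^{5/2}\big(\operatorname{Re}(a'e^{i\nu\tau})+o(1)\big),$$
with $\operatorname{Re}a'$ and $\operatorname{Im}a'$ independent. The pair $\{4,5\}$ thus has a grazing collision in which its direction turns infinitely many times. This completes the proof of Theorem A.

\subsection*{Parabolic motions}
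The parabolic theorem of \cite{WY2} is the case of the next statement in which the groups are single bodies and the other bodies recede at least linearly.

\begin{corollary}\label{parabolic}
Consider a solution of the gravitational problem for $t\to+\infty$, and at least two disjoint groups of bodies. Suppose that, for some $\gamma>0$:
\begin{itemize}
\item the distances between the centers of mass of the groups are comparable to $t^{2/3}$;
\item the groups have diameters $O(t^{2/3}(\log t)^{-1/2-\gamma})$;
\item the remaining bodies are at distance at least $t^{2/3}(\log t)^{1/3+\gamma}$ from the groups.
\end{itemize}
Then the configuration of the centers of mass, centered and divided by $t^{2/3}$, converges to a central configuration for the total masses of the groups.
\end{corollary}

\begin{proof}
Call this rescaled configuration $z$, and put $\tau=\log t$. Then $z''+\frac13z'=\nabla W(z)+p$ with $W=U+\frac19|z|^2$. The dipole terms of the groups vanish. The quadrupole terms contribute $O(\tau^{-1-2\gamma})$ to $p$, and the tidal terms contribute $O(\tau^{-1-3\gamma})$. As $z$ stays in a compact subset of $\Omega$, the quantity $z''+\frac13z'$ is bounded, and hence so are $z'$ and $\cE$. By \eqref{energy}, $z'\in L^2$. Lemma~\ref{loj} gives convergence, and the limit is a critical point of $W$.
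\end{proof}

\appendix
\section{Lipschitz selections and definable functions}

\begin{thmFS}[{\cite[Theorem 1.1]{FS}}]
Let $F$ assign a nonempty compact convex subset of $\R^N$ to each point of a metric space. Suppose that, on every subset of at most $2^N$ points, $F$ has a selection with Lipschitz constant at most $\Lambda$. Then $F$ has a selection on the whole space with Lipschitz constant at most $C\Lambda$, where $C$ depends only on $N$.
\end{thmFS}

\emph{Definable} means first order definable in the real field with all the power functions $x\mapsto x^r$, $r\in\R$. This structure is o--minimal and polynomially bounded \cite{Mi}. We use the following standard facts \cite{DM}:
\begin{itemize}
\item $C^1$ cell decomposition, uniform finiteness in families, definable choice and triangulation;
\item the frontier of a nonempty definable set has smaller dimension than the set;
\item if $f,g$ are continuous and definable on a compact set and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|^M\le C|f|$ for some $M$. In particular such functions are H\"older continuous.
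\end{itemize}
A definable function $g(e)$ is, as $e\to0^+$, either zero or asymptotic to a multiple of a power $e^r$, with $eg'/g\to r$. Hence
\begin{equation}\label{hardy}
eg'=O(|g|);\qquad eg'\to0\ \text{ if $g$ is bounded};\qquad g=O(e^\kappa)\ \text{ for some $\kappa>0$ if $g\to0$}.
\end{equation}
We also use the preparation theorem of \cite{DS}. If $b(x,y)$ is definable on $\R^m\times\R$, then $\R^m\times\R$ is covered by finitely many definable sets, on each of which $b=a(x)|y-\theta(x)|^ru(x,y)$ with $a,\theta,u$ definable and $\frac12<u<2$.

The first two lemmas below are versions of estimates from the theory of Lipschitz stratifications \cite{Par,NV}.

\begin{lemma}\label{grad}
Let $(b_s)$ be a definable family of functions on a bounded definable $C^1$ manifold $Z$ of dimension $j\ge1$. There are a constant $C$ and a definable family of nonempty closed sets $Z_s\subset\overline Z$ of dimension less than $j$ such that, off $Z_s$, the function $b_s$ is $C^1$ and $|\nabla b_s|\dist(\cdot,Z_s)\le C|b_s|$.
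\end{lemma}

\begin{proof}
Up to a set of lower dimension, $Z$ is a finite union of graphs of bounded slope over open subsets of coordinate planes. We put their frontiers in $Z_s$, and so may assume that $Z$ is open in $\R^j$. Fix a coordinate $y$, and regard $s$ and the other coordinates as parameters. Cut each $y$--line definably, at boundedly many points that include the values of the functions $\theta$. Do this so that, on each interval, $b$ has one prepared form, is $C^1$, and has monotone $|\partial_yb|$. If $y$ is at distance $r$ from the cut points, then $|b|\le C|b(y)|$ on $[y-r/2,y+r/2]$. On one half of this interval $|\partial_yb|\ge|\partial_yb(y)|$. Thus $r|\partial_yb(y)|\le C|b(y)|$. Add to $Z_s$ the closure of the cut points for all the coordinates, and of the set where $b_s$ is not $C^1$.
\end{proof}

In the next two lemmas, $M$ is a definable $C^1$ manifold and $g_1,\dots,g_m$ are positive definable $C^1$ functions on it. To apply them to arbitrary definable functions on a definable set, partition the set into finitely many manifolds on which each function is $C^1$ and of constant sign. Then replace the nonzero functions by their absolute values. The others have zero derivative along the piece.

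\begin{lemma}\label{lift}
Let $\pi:M\to Z$ be definable and $C^1$, with $Z$ as in Lemma~\ref{grad}. There are a constant $C$ and a nonempty compact definable set $Z'\subset\overline Z$ of dimension less than $j$ with the following property. If $p=\pi(a)\notin Z'$, then every $e\in T_pZ$ has a lift $\xi\in T_aM$ with
$$|d\log g_i(\xi)|\le C|e|/\dist(p,Z')\qquad\text{for all }i.$$
\end{lemma}

\begin{proof}
For $p\in\pi(M)$, let $\Phi(p)\in[0,\infty]$ be the supremum of $|w|$ over all $a\in\pi^{-1}(p)$, $w\in T_pZ$ and $\lambda\in\R^m$ such that
$$\sum|\lambda_i|\le1,\qquad w\cdot d\pi=\sum\lambda_i\,d\log g_i\quad\text{on }T_aM .$$
By linear duality it suffices to prove $\Phi(p)\dist(p,Z')\le C$ off $Z'$. For $s>0$, choose definably such data $(a_s(p),w,\lambda)$ with $|w|\ge\frac12\min(\Phi(p),s)$. Off a subset of $\pi(M)$ of dimension less than $j$, the map $a_s$ is a local $C^1$ section of $\pi$, and there $w=\sum\lambda_i\nabla\log(g_i\circ a_s)$. Lemma~\ref{grad} gives a definable family $Z_s$ of nonempty sets of dimension less than $j$ with
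$$\min(\Phi(p),s)\dist(p,Z_s)\le C .$$
Let $Z'$ be the set of limit points of $Z_s$ as $s\to\infty$. Then $Z'\times\{0\}$ lies in the frontier of $\{(p,1/s):p\in Z_s\}$, so $\dim Z'<j$. Letting $s\to\infty$ proves the lemma.
\end{proof}

\begin{lemma}\label{logder}
Let $\zeta:M\to E$ be bounded, definable and $C^1$. There is $C$ such that, for all $a\in M$ and $0<\delta\le\frac12$, some $\xi\in T_aM$ satisfies
$$|d\log g_i(\xi)+\log g_i(a)|\le C\log(1/\delta)\quad\text{for all }i,\qquad|d\zeta(\xi)|\le C\delta\log(1/\delta).$$
\end{lemma}

\begin{proof}
Let $\Sigma$ be the definable set of all $(a,\lambda,w,\delta)$ such that
$$\sum|\lambda_i|+|w|\le1,\qquad\sum\lambda_i\,d\log g_i+\delta^{-1}w\cdot d\zeta=0\quad\text{on }T_aM .$$
By linear duality we must show that $h=\sum\lambda_i\log g_i(a)$ satisfies $|h|\le C\log(1/\delta)$ on $\Sigma$. Embed $\Sigma$ in a bounded set, using the coordinates $a/(1+|a|)$, $g_i/(1+g_i)$, $\zeta$, $\lambda$, $w$, $\delta$. Triangulate the closure compatibly with $\Sigma$. Move a given point of $\Sigma$ along the segment to the barycenter of its open simplex, with parameter $s\in[0,1]$.

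At time $s$ the distance from the boundary of the simplex is at least $s/C$. Hence $|\log g_i|\le C\log(2/s)$. The coordinates are H\"older continuous on the closed simplex, and have boundedly many intervals of monotonicity along these paths. So the variations of $\lambda$, $\zeta$ and $\delta$ over $[0,s]$ are at most $C_0s^\kappa$, with $C_0\ge1$ and $\kappa>0$ uniform.

Stop at the time $s_0$ with $C_0s_0^\kappa=\delta(0)/2$. There $|h|\le C\log(1/\delta(0))$. The path is piecewise $C^1$, and along it
$$dh=\sum\log g_i\,d\lambda_i-\delta^{-1}w\cdot d\zeta .$$
On $[0,s_0]$ we have $\delta\ge\delta(0)/2$, so the second term has integral at most $1$ in absolute value. Splitting $[0,s_0]$ dyadically bounds the integral of the first term by $C\sum_{l\ge0}(l+1)2^{-l\kappa}$.
\end{proof}

\end{document}
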